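\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\intO}{\int_\Omega}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short existence proof for a superlinear gradient term]
{A short existence proof for parabolic equations with a
solution-dependent superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dall'Aglio, Magliocca and Segura de Le\'on proved global existence for
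quasi-linear parabolic problems modelled on
$\partial_tu-\Delta u=|u||\nabla u|^q+f$, $0<q<2$, when the data are small in a
Lebesgue or Orlicz class determined by $q$. Their proof consists of four a priori
estimates and three compactness arguments. We derive the theorem, for every $q$,
from one weighted H\"older--Sobolev inequality and one passage to the limit. We
also recover their result for large, exponentially summable initial data.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the existence of solutions to parabolic problems whose model is
\begin{equation}\label{model}
\begin{cases}
\partial_tu-\Delta u=|u||\nabla u|^q+f&\text{in }Q_T=(0,T)\times\Omega,\\
u(0,x)=u^0(x)&\text{in }\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is open and bounded, $N\ge3$, $T>0$ and $0<q<2$.

The equation belongs to the family
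\[
\partial_tu-\Delta u=g(u)|\nabla u|^q+f .
\]
For constant $g$, the theory with Lebesgue data is developed in \cite{BSW,M}, and
coefficients $g$ which decay at infinity are treated in \cite{MO}. The stationary
counterparts are \cite{GMP,LMS}. For $q=2$ one is led to exponentially summable
initial data, see \cite{DGS}.

Problem \eqref{model} was solved by Dall'Aglio, Magliocca and Segura de Le\'on
\cite{DMS}. Set
\[
\theta=\frac{2-q}{N},\qquad \sigma=\frac q\theta=\frac{Nq}{2-q}.
\]
Their main theorem gives a global solution when $u^0$ is small in
\[
L^\sigma(\Omega)\ \text{ if }\sigma>1,\qquad
L(\log L)^{\frac{N+1}2}(\Omega)\ \text{ if }\sigma=1,\qquad
L^1(\Omega)\ \text{ if }\sigma<1,
\]
and $f$ is small in a matching class. They prove separate a priori estimates for
$\sigma\ge2$, $1<\sigma<2$, $\sigma=1$ and $\sigma<1$, followed by three
compactness results.

We show that one estimate is enough. If the equation is tested with an odd
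increasing function $\vp(u)$, the superlinear term factors exactly as
\begin{equation}\label{factor}
|u||\nabla u|^q|\vp(u)|
=\big(\vp'(u)|\nabla u|^2\big)^{\frac q2}\big(u^2\vp'(u)\big)^{1-\frac q2}\,W(u)^\theta,
\qquad
W(s)=\bigg(\frac{|s|^{q-1}|\vp(s)|}{\vp'(s)}\bigg)^{\frac1\theta}.
\end{equation}
The diffusion controls the first factor directly, and the second through Sobolev's
inequality. The time derivative controls the third, provided that $W$ vanishes at
the origin and grows no faster than the primitive of $\vp$. As this primitive is of
order $s\vp(s)$, the growth requirement reads
\[
(\vp^\theta)'(s)\ge c\,s^{q-\theta-1}\qquad\text{for large }s.
\]
Integration gives $s^{\sigma-1}$, $(\log s)^{(N+1)/2}$ or a bounded function,
according to the sign of $q-\theta$. This accounts for the three classes of data.

Restricted to the set $\{|u|>k\}$, the same factorization shows that the
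superlinear term is uniformly small in $L^1$ where the approximate solutions are
large. This is the only information that we need in order to pass to the limit, so
the limit is also taken once. Finite energy and continuity in $L^\sigma$ are then
read off the limit equation. In this way we dispense with the parabolic
Gagliardo--Nirenberg inequality, the comparison lemmas for regularized test
functions, the conjugate Young function and the Marcinkiewicz estimates of
\cite{DMS}.

Several ingredients are borrowed. The approximation scheme and the three types of
test function (power, logarithmic, bounded) are those of \cite{DMS}; the bounded
one is customary in the $L^1$ theory that began with \cite{BG}. For powers, the
absorption by H\"older's and Sobolev's inequalities and the accompanying continuity
argument appear in \cite{GMP,M,MO,DMS}. Like \cite{DMS}, we quote the solvability
of the approximate problems and Porretta's theorem \cite{P} on the convergence of
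truncations for equations with a given $L^1$ right hand side. No result of
\cite{DMS} is used.

Section~\ref{sec:prelim} fixes the setting and states the results. The theorem on
small data is proved in Section~\ref{sec:small}. In Section~\ref{sec:exp} we apply
the same passage to the limit to exponentially summable initial data.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $k>0$ let $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $G_k(s)=s-T_k(s)$. We write
$\widehat\psi(s)=\int_0^s\psi$, $\Theta_k=\widehat{T_k}$ and
$\log^*s=\log\max\{e,s\}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the exponent
conjugate to $r$ is $r'$, and $[\,y\,]_0^t=y(t)-y(0)$. Differentials and the
variables $(t,x)$ are usually omitted. Constants $C$ never depend on the
approximation index $n$.

For $0<t\le T$, the class $\V_t$ consists of the functions
\[
v\in L^2(0,t;H^1_0(\Omega))\cap L^\infty(Q_t)\cap C([0,t];L^1(\Omega))
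\quad\text{with}\quad
\partial_\tau v\in L^2(0,t;H^{-1}(\Omega))+L^1(Q_t).
\]
Brackets $\langle\cdot,\cdot\rangle$ stand for the action of $H^{-1}+L^1$ on
$H^1_0\cap L^\infty$. We call $\psi:\R\to\R$ \emph{admissible} if it is Lipschitz,
piecewise $C^1$, and $\psi(0)=0$.

\subsection{General problem and assumptions}

We study
\begin{equation}\label{pb}
\begin{cases}
\partial_tu-\dive a(t,x,u,\nabla u)=H(t,x,u,\nabla u)&\text{in }Q_T,\\
u(0,x)=u^0(x)&\text{in }\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Throughout, $a$ and $H$ are Carath\'eodory functions such that, for a.e.\ $(t,x)$,
all $s\in\R$ and all $\xi\ne\eta$ in $\R^N$,
\begin{subequations}\label{A}
\begin{gather}
a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^2,\label{A1}\\
|a(t,x,s,\xi)|\le\beta\big(|s|+|\xi|+h(t,x)\big),\label{A2}\\
\big(a(t,x,s,\xi)-a(t,x,s,\eta)\big)\cdot(\xi-\eta)>0,\label{A3}
\end{gather}
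\end{subequations}
and
\begin{equation}\label{H}
|H(t,x,s,\xi)|\le\gamma|s||\xi|^q+f(t,x).
\end{equation}
Here $\alpha,\beta,\gamma>0$, $0<q<2$, $h\in L^2(Q_T)$, and $f\ge0$ is measurable.

\subsection{Definitions of solution}

We use the same two notions as \cite{DMS}. The second goes back to
\cite{BBG,Pr,AMST}; in it, $\nabla u$ means $\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{definition}[Finite energy solutions]\label{def:finite}
A function $u\in L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^2(\Omega))$ with $u(0)=u^0$,
$|a(u,\nabla u)|\in L^2(Q_T)$ and $H(u,\nabla u)\in L^1(Q_T)$ is a finite energy
solution of \eqref{pb} if
\begin{equation}\label{weak}
\Big[\intO uv\Big]_0^t-\int_0^t\langle\partial_\tau v,u\rangle
+\iint_{Q_t}a(u,\nabla u)\cdot\nabla v=\iint_{Q_t}H(u,\nabla u)\,v
\end{equation}
whenever $0<t\le T$, $v\in\V_t$ and $\partial_\tau v\in L^2(0,t;H^{-1}(\Omega))$.
\end{definition}

\begin{definition}[Entropy solutions]
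A function $u\in C([0,T];L^1(\Omega))$ with $u(0)=u^0$,
$T_k(u)\in L^2(0,T;H^1_0(\Omega))$ for all $k>0$, and $H(u,\nabla u)\in L^1(Q_T)$
is an entropy solution of \eqref{pb} if
\begin{multline}\label{entropy}
\Big[\intO\widehat\psi(u-v)\Big]_0^t+\int_0^t\langle\partial_\tau v,\psi(u-v)\rangle
+\iint_{Q_t}a(u,\nabla u)\cdot\nabla\psi(u-v)\\
=\iint_{Q_t}H(u,\nabla u)\,\psi(u-v)
\end{multline}
whenever $0<t\le T$, $v\in\V_t$ and $\psi=T_k$ with $k>0$.
\end{definition}

\subsection{Statement of the results}

Note that $\sigma$ increases with $q$, that $\sigma=1$ for $q=\frac2{N+1}$, and
that $\sigma=2$ for $q=\frac4{N+2}$.

\begin{theorem}[Global existence for small data]\label{thm:small}
Assume \eqref{A} and \eqref{H}, and define $U$ and $F(t)$ in one of the following
ways.
\begin{enumerate}
\item[(i)] For $p>1$ with $p\ge\sigma$, $1\le r\le p$ and
$\frac Nm+\frac2r=2+\frac Np$,
\[
U=\|u^0\|_p^p,\qquad F(t)=\|f(t)\|_m^r.
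\]
\item[(ii)] For $q=\frac2{N+1}$,
\[
U=\intO|u^0|(\log^*|u^0|)^{\frac{N+1}2},\qquad
F(t)=\intO f(t)(\log^*f(t))^{\frac{N+1}2}.
\]
\item[(iii)] For $q<\frac2{N+1}$,
\[
U=\|u^0\|_1,\qquad F(t)=\|f(t)\|_1.
\]
\end{enumerate}
There is $\eps_0>0$, depending only on $N,q,\alpha,\gamma,|\Omega|$ and, in case
{\rm(i)}, on $p,r$, such that \eqref{pb} has an entropy solution $u$ whenever
\begin{equation}\label{small}
U+\int_0^TF(t)\,dt\le\eps_0.
\end{equation}
In case {\rm(i)}, $u\in C([0,T];L^p(\Omega))$. If in addition $p\ge2$, then $u$ is
a finite energy solution, $H(u,\nabla u)u\in L^1(Q_T)$, and
\begin{equation}\label{energy}
\frac12\Big[\intO u^2\Big]_0^t+\iint_{Q_t}a(u,\nabla u)\cdot\nabla u
=\iint_{Q_t}H(u,\nabla u)\,u\qquad\text{for all }t\in(0,T].
\end{equation}
\end{theorem}

Taking $p=\sigma$ in (i) when $q>\frac2{N+1}$, we obtain
\cite[Theorem~2.4]{DMS}. Indeed $2+\frac N\sigma=1+\frac2q$, and $1\le r\le\sigma$
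is equivalent to the range $\frac{N^2q}{N(q+2)-2(2-q)}\le m\le\sigma$ required
there. Taking $p=2$ when $q<\frac4{N+2}$, we obtain \cite[Proposition~2.5]{DMS}.
The remaining existence result of that paper, \cite[Theorem~2.3]{DMS}, reads as
follows.

\begin{theorem}[Global existence for exponentially summable data]\label{thm:exp}
Assume \eqref{A} and \eqref{H}. Let $\delta>0$, $1<r\le2$ and
$\frac Nm+\frac2r=2$, and suppose that
\[
\intO e^{\delta(u^0)^2}<\infty,\qquad
\int_0^T\|f(t)\|_m^r\big(\log^*\|f(t)\|_m\big)^{r/2}dt<\infty .
\]
Then \eqref{pb} has a finite energy solution $u$ such that
$H(u,\nabla u)u\in L^1(Q_T)$, \eqref{energy} holds, and
\begin{equation}\label{expreg}
e^{\delta u^2/2}-1\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega)).
\end{equation}
\end{theorem}

\subsection{The approximating problem}

By the classical theory for bounded data \cite{L,BMP}, for each $n$ there is a weak
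solution $u_n\in\V_T$, with $\partial_tu_n\in L^2(0,T;H^{-1}(\Omega))$, of
\begin{equation}\label{pbn}
\partial_tu_n-\dive a(u_n,\nabla u_n)=g_n,\qquad u_n(0)=T_n(u^0),
\end{equation}
where $g_n=T_n(H(u_n,\nabla u_n))$. We recall the usual chain rule, obtained by
mollifying in time (see e.g.\ \cite{DP}):
\begin{equation}\label{chain}
\int_0^t\langle\partial_\tau z,\psi(z)\rangle=\Big[\intO\widehat\psi(z)\Big]_0^t
\qquad\text{for $z\in\V_t$ and $\psi$ admissible.}
\end{equation}
Testing \eqref{pbn} with $\psi(u_n-v)$, where $v\in\V_t$, therefore gives
\begin{multline}\label{entropyn}
\Big[\intO\widehat\psi(u_n-v)\Big]_0^t+\int_0^t\langle\partial_\tau v,\psi(u_n-v)\rangle
+\iint_{Q_t}a(u_n,\nabla u_n)\cdot\nabla\psi(u_n-v)\\
=\iint_{Q_t}g_n\,\psi(u_n-v).
\end{multline}
The next result holds for arbitrary right hand sides. We use it in the same way as
\cite{DMS}.

\begin{theorem}[{Porretta \cite[Theorem 2.1]{P}}]\label{thm:P}
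Assume \eqref{A} and $u^0\in L^1(\Omega)$. Let $\{g_n\}$ be any sequence of bounded
functions which converges weakly in $L^1(Q_T)$, and let
$u_n\in L^2(0,T;H^1_0(\Omega))$ be weak solutions of \eqref{pbn}. Then, along a
subsequence, $u_n$ converges a.e.\ to an a.e.\ finite function $u$, and
$T_k(u_n)\to T_k(u)$ strongly in $L^2(0,T;H^1_0(\Omega))$ for every $k>0$.
\end{theorem}

By a \emph{weight} we mean an odd continuous function $\vp:\R\to\R$ which is $C^1$,
with $\vp'>0$, away from the origin. It is approximated by the admissible functions
\begin{equation}\label{phij}
\vp_j(s)=\int_0^s\vp'(\eta)\,\chi_{\{1/j<|\eta|<j\}}\,d\eta .
\end{equation}
Given a weight, we put $\Phi=\widehat\vp$ and, for a function $z$ on $\Omega$,
\[
Y(z)=\intO\Phi(z),\quad
D(z)=\int_{\{z\ne0\}}\vp'(z)|\nabla z|^2,\quad
R(t,z)=\intO\big(\gamma|z||\nabla z|^q+f(t)\big)|\vp(z)|.
\]
Take $v=0$ and $\psi=\vp_j$ in \eqref{entropyn}. By \eqref{A1}, \eqref{H} and
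monotone convergence,
\begin{equation}\label{basic}
Y(u_n(t))+\alpha\int_0^tD(u_n)\,d\tau\le Y(u^0)+\int_0^tR(\tau,u_n)\,d\tau
\qquad\text{for all }t\in[0,T].
\end{equation}
In all our applications $Y(u^0)<\infty$ and $f\in L^1(Q_T)$. Since $u_n$ is
bounded, every term of \eqref{basic} is then finite, and $Y(u_n(t))$ is continuous
in $t$.

\section{Proof of Theorem \ref{thm:small} - Existence for small data}\label{sec:small}

\subsection{A priori estimates}

In this subsection, constants depend only on the quantities allowed for $\eps_0$,
and on $\eps$ where indicated. We denote by $z$ a function in
$H^1_0(\Omega)\cap L^\infty(\Omega)$ with $D(z)<\infty$. The function $W$ is
defined in \eqref{factor}; both $W(s)$ and $s^2\vp'(s)$ are taken to be $0$ at
$s=0$.

\begin{lemma}[The gradient term]\label{lem:key}
Let $\vp$ be a weight such that $s^{-b}\vp'(s)$ is nonincreasing on $(0,\infty)$
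for some $b\ge0$. Then, with $C=C(N,q,b)$,
\begin{gather}
\|z^2\vp'(z)\|_{\frac N{N-2}}\le C\,D(z),\label{sob}\\
\int_{\{|z|>k\}}|z||\nabla z|^q|\vp(z)|
\le C\,D(z)\bigg(\int_{\{|z|>k\}}W(z)\bigg)^\theta\qquad\text{for all }k\ge0.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
For $s>0$,
\[
\Psi(s):=\int_0^s\sqrt{\vp'(\eta)}\,d\eta
\ge\sqrt{\vp'(s)}\int_0^s\Big(\frac\eta s\Big)^{b/2}d\eta
=\frac{2}{b+2}\,s\sqrt{\vp'(s)}.
\]
Sobolev's inequality for $(\Psi(|z|)-\eps)_+\in H^1_0(\Omega)$ gives, as
$\eps\to0$, $\|\Psi(|z|)^2\|_{N/(N-2)}\le CD(z)$. This proves \eqref{sob}. Now
apply H\"older's inequality to the three factors in \eqref{factor}, noting that
\[
\frac q2+\Big(1-\frac q2\Big)\frac{N-2}N+\theta=1.
\]
The first factor contributes $D(z)^{q/2}$ and, by \eqref{sob}, the second at most
$CD(z)^{1-q/2}$. This is \eqref{key}.
\end{proof}

We choose $\vp(s)$, for $s>0$, from the table below. In case (ii) we have
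$\theta=q=\frac2{N+1}$, and in case (iii) we set $\lambda=\frac{\theta-q}2>0$. The
last two columns give the behaviour as $s\to\infty$, up to positive constant
factors.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
&\vp(s)&b&\vp(s)/\vp'(s)&W(s)&\Phi(s)\\ \hline
\text{(i)}&s^{p-1}&(p-2)_+&s/(p-1)&s^\sigma&s^p\\
\text{(ii)}&(\log(1+s))^{1/\theta}&\frac1\theta-1&\theta(1+s)\log(1+s)
&s(\log s)^{1/\theta}&s(\log s)^{1/\theta}\\
\text{(iii)}&1-(1+s)^{-\lambda}&0&\frac1\lambda\big((1+s)^{1+\lambda}-1-s\big)
&s^{1-\lambda/\theta}&s
\end{array}
\]
Lemma~\ref{lem:key} applies with the listed $b$; in (ii) this is because
$\log(1+s)/s$ decreases. In each case $Y(u^0)\le CU$. Near the origin $\vp/\vp'$ is
of order $s$, so $W(s)=O(s^\sigma)$ tends to $0$. At infinity $W=O(\Phi)$. Hence
\begin{equation}\label{W}
W\le\eps+C_\eps\Phi\qquad\text{for every }\eps>0.
\end{equation}
Moreover $\vp(k)\to\infty$ in cases (i) and (ii), while $W/\Phi\to0$ at infinity in
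case (iii). Therefore
\begin{equation}\label{omega}
\omega(k):=\frac1{\vp(k)}\sup_{s\ge k}\Big(\frac{W(s)}{\Phi(s)}\Big)^\theta
\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}

\begin{lemma}[The source term]\label{lem:source}
If $Y(z)\le1$, then for every $\eps>0$ and a.e.\ $t$,
\[
\intO f(t)|\vp(z)|\le\eps D(z)+C_\eps F(t).
\]
\end{lemma}

\begin{proof}
(i) The numbers $\frac1m$, $\frac{N-2}{Nr'}$ and $\frac1r-\frac1p$ are nonnegative
and have sum $1$. By H\"older's inequality and \eqref{sob},
\[
\intO f|z|^{p-1}\le\|f\|_m\,\big\||z|^p\big\|_{\frac N{N-2}}^{\frac1{r'}}
\Big(\intO|z|^p\Big)^{\frac1r-\frac1p}\le C\|f\|_m\,D(z)^{\frac1{r'}}.
\]
This is the claim if $r=1$. If $r>1$, apply Young's inequality.

(ii) By the table, $\eps s^2\vp'(s)/\vp(s)\ge\sqrt{1+s}$ for all $s$ larger than
some $s_\eps$. So, at a point where $f|\vp(z)|>\eps z^2\vp'(z)$, either
$|z|\le s_\eps$ or $1+|z|<f^2$. In both cases
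$|\vp(z)|\le C_\eps(\log^*f)^{1/\theta}$. Thus
\[
f|\vp(z)|\le\eps z^2\vp'(z)+C_\eps f(\log^*f)^{1/\theta}\qquad\text{a.e.\ in }\Omega.
\]
Integrate, use \eqref{sob} and $|\Omega|<\infty$, and rename $\eps$.

(iii) Here $|\vp|\le1$.
\end{proof}

From now on the three cases are treated together.

\begin{proposition}\label{prop:ape}
If \eqref{small} holds with $\eps_0$ small enough, then
$\int_0^TR(t,u_n)\,dt\le C$ and
\begin{equation}\label{tail}
\lim_{k\to\infty}\ \sup_n\iint_{\{|u_n|>k\}}|u_n||\nabla u_n|^q=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{W}, $\intO W(z)\le\eps|\Omega|+C_\eps Y(z)$, so this integral tends to
$0$ with $Y(z)$. Hence \eqref{key} with $k=0$ and Lemma~\ref{lem:source} provide
$\rho\in(0,1]$ such that
\begin{equation}\label{absorb}
Y(z)\le\rho\quad\Longrightarrow\quad R(t,z)\le\frac\alpha2D(z)+CF(t).
\end{equation}
With this $C$, choose $\eps_0$ so that \eqref{small} implies
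$Y(u^0)+C\int_0^TF\le\rho/2$. In particular $Y(u_n(0))\le\rho/2$. As long as
$Y(u_n)\le\rho$ on $[0,t]$, inequalities \eqref{basic} and \eqref{absorb} give
\[
Y(u_n(t))+\frac\alpha2\int_0^tD(u_n)\,d\tau\le\frac\rho2 .
\]
The continuous function $Y(u_n(t))$ therefore never reaches $\rho$, and the last
estimate holds on all of $[0,T]$. The bound on $R$ now follows from
\eqref{absorb}. Finally, by \eqref{key},
\[
\iint_{\{|u_n|>k\}}|u_n||\nabla u_n|^q
\le C\omega(k)\int_0^TD(u_n)\,Y(u_n)^\theta\,dt\le C\omega(k),
\]
and \eqref{omega} gives \eqref{tail}.
\end{proof}

\subsection{Compactness results}

The two results of this subsection hold for every $q\in(0,2)$ and involve no
smallness.

\begin{proposition}[Passage to the limit]\label{prop:limit}
Let $u^0\in L^1(\Omega)$ and $f\in L^1(Q_T)$, and assume \eqref{tail}. Then, along
a subsequence, $u_n\to u$ and $g_n\to H(u,\nabla u)$ a.e., where $u$ is an entropy
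solution of \eqref{pb}. Moreover, \eqref{entropy} holds for every admissible $\psi$
whose derivative has compact support.
\end{proposition}

\begin{proof}
\emph{The right hand side.} From \eqref{H}, and from \eqref{entropyn} with $v=0$
and $\psi=T_k$, we have
\begin{gather}
|g_n|\le f+\gamma k|\nabla T_k(u_n)|^q+\gamma|u_n||\nabla u_n|^q\chi_{\{|u_n|>k\}},\label{split}\\
\intO\Theta_k(u_n(t))+\alpha\iint_{Q_t}|\nabla T_k(u_n)|^2
\le\intO\Theta_k(u^0)+\iint_{Q_T}|g_n||T_k(u_n)|.\label{Tk}
\end{gather}
Fix $k$ so large that the supremum in \eqref{tail} is finite, and insert
\eqref{split} into \eqref{Tk} with $t=T$. Since $q<2$, Young's inequality shows
that $\nabla T_k(u_n)$ is bounded in $L^2(Q_T)$. So the second term on the right of
\eqref{split} is bounded in $L^{2/q}(Q_T)$ for each large $k$, while the third
tends to $0$ in $L^1(Q_T)$ as $k\to\infty$, uniformly in $n$. Thus $\{g_n\}$ is
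bounded in $L^1(Q_T)$ and equi-integrable.

By the Dunford--Pettis theorem, Theorem~\ref{thm:P} applies to a subsequence. After
a diagonal extraction we also have $\nabla u_n\to\nabla u$ a.e. Consequently
$g_n\to H(u,\nabla u)$ a.e., and in $L^1(Q_T)$ by Vitali's theorem. In view of
\eqref{A2}, for every $k>0$,
\begin{equation}\label{flux}
\nabla T_k(u_n)\to\nabla T_k(u),\quad
a(T_k(u_n),\nabla T_k(u_n))\to a(T_k(u),\nabla T_k(u))\quad\text{in }L^2(Q_T)^N.
\end{equation}

\emph{Convergence in $C([0,T];L^1(\Omega))$.} Let $S\in C^2(\R)$ satisfy
$0\le S'\le1$, $S(s)=s$ for $|s|\le k$, and $S'(s)=0$ for $|s|\ge k+1$. Multiplying
\eqref{pbn} by $S'(u_n)$ gives
\[
\partial_tS(u_n)=\dive\big(S'(u_n)a(u_n,\nabla u_n)\big)
-S''(u_n)\,a(u_n,\nabla u_n)\cdot\nabla u_n+S'(u_n)g_n.
\]
By \eqref{flux} at level $k+1$, this converges strongly in
$L^2(0,T;H^{-1}(\Omega))+L^1(Q_T)$, and $S(u_n)$ is bounded in
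$L^2(0,T;H^1_0(\Omega))\cap L^\infty(Q_T)$. Also $S(u_n(0))=S(u^0)$ for $n\ge k+1$.
So \eqref{chain}, with $z=S(u_n)-S(u_j)$ and $\psi(s)=s$, shows that $S(u_n)$ is a
Cauchy sequence in $C([0,T];L^2(\Omega))$. On the other hand
$|s-S(s)|\le|G_k(s)|\le\Theta_k(s)/k$, so that \eqref{Tk} yields
\[
\limsup_{n\to\infty}\ \sup_t\|u_n(t)-S(u_n(t))\|_1
\le\intO\frac{\Theta_k(u^0)}k+\iint_{Q_T}|H(u,\nabla u)|\frac{|T_k(u)|}k .
\]
The right hand side tends to $0$ as $k\to\infty$, by dominated convergence. Hence
$u_n\to u$ in $C([0,T];L^1(\Omega))$, and $u(0)=u^0$.

\emph{The entropy formulation.} Let $v\in\V_t$, let $\psi'$ be supported in
$[-k,k]$, and put $K=k+\|v\|_{L^\infty(Q_t)}$. Then
$\psi(u_n-v)=\psi(T_K(u_n)-v)$. This sequence is uniformly bounded and converges to
$\psi(u-v)$ a.e.\ and weakly in $L^2(0,t;H^1_0(\Omega))$. Its gradient vanishes
a.e.\ on $\{|u_n|\ge K\}$, so in \eqref{entropyn} we may replace
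$a(u_n,\nabla u_n)$ by $a(T_K(u_n),\nabla T_K(u_n))$ and use \eqref{flux}. Finally,
$\widehat\psi$ is Lipschitz. Thus each term of \eqref{entropyn} converges to the
corresponding term of \eqref{entropy}.
\end{proof}

\begin{lemma}[Further regularity]\label{lem:reg}
Let $u$ be given by Proposition~\ref{prop:limit}. Suppose that
$u^0\in L^p(\Omega)$ and $H(u,\nabla u)|u|^{p-1}\in L^1(Q_T)$ for some $p>1$. Then
$u\in C([0,T];L^p(\Omega))$. If $p\ge2$, then $u$ is a finite energy solution,
$H(u,\nabla u)u\in L^1(Q_T)$, and \eqref{energy} holds.
\end{lemma}

\begin{proof}
Let $\vp(s)=|s|^{p-2}s$, and take $v=0$ and $\psi=\vp_j$ from \eqref{phij} in
\eqref{entropy}. Monotone convergence on the left and dominated convergence on the
right give
\[
\frac1p\Big[\intO|u|^p\Big]_0^t
+\iint_{Q_t\cap\{u\ne0\}}\vp'(u)\,a(u,\nabla u)\cdot\nabla u
=\iint_{Q_t}H(u,\nabla u)\,\vp(u),
\]
with all terms finite. Hence $\|u(t)\|_p$ is continuous. Being bounded in $L^p$ and
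continuous in $L^1$, the map $t\mapsto u(t)$ is weakly continuous in $L^p$. By
uniform convexity it is strongly continuous.

If $p\ge2$, the hypotheses also hold with exponent $2$, because
$H(u,\nabla u)\in L^1(Q_T)$. The identity above is then \eqref{energy}. By
\eqref{A1} and \eqref{A2}, it follows that $u\in L^2(0,T;H^1_0(\Omega))$ and
$|a(u,\nabla u)|\in L^2(Q_T)$. For $v$ as in Definition~\ref{def:finite} we may now
take $\psi=T_k$ in \eqref{entropy} and let $k\to\infty$, obtaining \eqref{entropy}
with $\psi(s)=s$. Subtracting this from \eqref{energy} and using
$\int_0^t\langle\partial_\tau v,v\rangle=\frac12[\intO v^2]_0^t$, we get
\eqref{weak}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:small}}

In all three cases the data are integrable, so Propositions~\ref{prop:ape} and
\ref{prop:limit} produce an entropy solution $u$. In case (i), Fatou's lemma gives
\[
\iint_{Q_T}|H(u,\nabla u)||u|^{p-1}\le\liminf_{n\to\infty}\int_0^TR(t,u_n)\,dt<\infty,
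\]
and Lemma~\ref{lem:reg} gives the remaining assertions.\qed

\begin{remark}[On the smallness condition]
The number $\eps_0$ does not depend on $T$. It does depend on $|\Omega|$, also in
case (ii). For that case the auxiliary Proposition~4.6 of \cite{DMS} records a
threshold depending on $N$ alone, a refinement which we do not claim. Its
derivation uses an inequality equivalent to $W\le C\Phi$ on all of $\R$. That
inequality fails near the origin, where $W$ is of order $|s|$ and $\Phi$ is of
order $|s|^{(N+3)/2}$. This is the reason for the term $\eps$ in \eqref{W}.
\end{remark}

\section{Proof of Theorem \ref{thm:exp} - Existence for exponentially summable data}
\label{sec:exp}

\subsection{A priori estimates}

Following \cite{DGS,DMS}, we use the weight $\vp(s)=2\delta se^{\delta s^2}$ and
aim at a Gronwall inequality with a logarithmic factor. Those papers invoke a
logarithmic Sobolev inequality. Here it suffices to split one integral at a
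suitable level, which is a standard way of proving such inequalities.

\begin{proposition}\label{prop:exp}
Under the assumptions of Theorem~\ref{thm:exp}, $\int_0^TR(t,u_n)\,dt\le C$, and
$e^{\delta u_n^2/2}-1$ is bounded in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$.
\end{proposition}

\begin{proof}
For fixed $t$ write $z=u_n(t)$, $w=e^{\delta z^2/2}$, $y=\intO w^2=Y(z)+|\Omega|$,
$D=D(z)$ and $F=\|f(t)\|_m^r$. Since $\vp'(z)\ge4\delta^2z^2w^2$, we have
$\|\nabla w\|_2^2\le D/4$. Sobolev's inequality for $w-1$ then gives
$\|w^2\|_{N/(N-2)}\le C(D+1)$. By Young's inequality, and by H\"older's inequality
with $\frac1m+\frac{N-2}{Nr'}+\frac1r=1$,
\begin{align*}
R(t,z)&=2\gamma\delta\intO z^2w^2|\nabla z|^q+2\delta\intO f|z|w^2\\
&\le\frac\alpha4D+C\intO z^2w^2
+C\|f\|_m(D+1)^{\frac1{r'}}\Big(\intO|z|^rw^2\Big)^{\frac1r}\\
&\le\frac\alpha2(D+1)+C\intO\big(z^2+F|z|^r\big)w^2.
\end{align*}
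Let $L\ge1$. Where $z^2>L$ we have
$|z|^r\le z^2\le Ce^{\delta z^2/N}\le Ce^{-\delta L/N}w^{4/N}$. Moreover
$\intO w^{2+4/N}\le C(D+1)y^{2/N}$ by H\"older's inequality. Splitting the last
integral at $z^2=L$, we find
\[
R(t,z)\le\Big(\frac\alpha2+C(1+F)\,y^{2/N}e^{-\delta L/N}\Big)(D+1)
+C\big(L+FL^{r/2}\big)y .
\]
Take $L=K\log^*\!F\,\log^*\!y$ with $K\ge\max\{1,2N/\delta\}$. Then
$(1+F)y^{2/N}\le2e^{2L/K}$ and $L\ge K$, so that
\[
(1+F)\,y^{2/N}e^{-\delta L/N}\le2e^{2-\delta K/N}.
\]
Fix $K$ large, independently of $n$ and $t$. As $r\le2$ and $y\ge|\Omega|$, we
arrive at
\begin{equation}\label{Rexp}
R(t,z)\le\frac{3\alpha}4D+B(t)\,y\log^*\!y,\qquad
B=C\big(1+F(\log^*\!F)^{r/2}\big)\in L^1(0,T).
\end{equation}
Inserted into \eqref{basic}, this yields
\[
y(t)+\frac\alpha4\int_0^tD\,d\tau\le
\zeta(t):=e+\intO e^{\delta(u^0)^2}+\int_0^tB\,y\log^*\!y\,d\tau .
\]
Hence $(\log\log\zeta)'\le B$, and $\zeta(T)\le C$. This bounds $y$ and
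$\int_0^TD$, and then \eqref{Rexp} bounds $\int_0^TR$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:exp}}

By Proposition~\ref{prop:exp}, the integral in \eqref{tail} is at most $C/\vp(k)$.
So Proposition~\ref{prop:limit} gives an entropy solution $u$, which satisfies
\eqref{expreg} because $u_n\to u$ a.e. Since $2\delta|s|\le|\vp(s)|$, Fatou's lemma
shows that $H(u,\nabla u)u\in L^1(Q_T)$. Lemma~\ref{lem:reg} with $p=2$ completes
the proof.\qed

\end{document}
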